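\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\depth}{depth}
\newtheorem{Theorem}{Theorem}[section]

\begin{document}

\title{A short computation of the depth function of the Bandari--Herzog--Hibi ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Bandari, Herzog and Hibi on monomial ideals whose depth function has a prescribed number of strict local maxima.
\end{abstract}

\maketitle

\section*{}
Let $I$ be a graded ideal in a polynomial ring $S$ over a field $K$. By a theorem of Brodmann \cite{Br}, its depth function $k\mapsto\depth(S/I^k)$ is eventually constant. Herzog and Hibi \cite{HH} found a monomial ideal for which this function is not monotone, and Bandari, Herzog and Hibi \cite{BHH} gave an explicit ideal in $2n+4$ variables for which it has exactly $n$ strict local maxima. Later H\`a, Nguyen, Trung and Trung \cite{HNTT} realized every eventually constant sequence of non-negative integers as a depth function. Their construction uses other ideals and does not compute the depth function of those in \cite{BHH}. Rissner and Swanson \cite{RS} counted the associated primes of the powers of the ideals in \cite{BHH}, placed these ideals in a three-parameter family, and determined the depth function of the whole family in the course of studying its associated primes.

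The purpose of this note is to prove the theorem of \cite{BHH} by a short direct argument. Most of the original proof is spent on showing that certain monomials lie outside $I^k$. Two observations take the place of this work. The first is a pigeonhole argument which, with no induction or localization, gives the upper bound for all $k\leq 2n+1$ at once. The second is that every generator $v$ of $I$ satisfies $\deg_{y_i}v\leq 2\deg_{x_i}v$. This gives the lower bound for even $k$ without the description of all monomials of $I^k:(c,d)$ outside $I^k$, which is the most involved step in \cite{BHH}. We keep from \cite{BHH} the test monomials $u$ and $w$ below (with $u$ slightly changed for even $k$), the relations which multiply them into $I^k$, and in substance the claim $(*)$. All of this is verified here. The only result we quote is the standard bound $\depth M\leq\dim S/P$ for an associated prime $P$ of a finitely generated graded $S$-module $M$, see \cite[Proposition 1.2.13]{BH}.

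\begin{Theorem}[Bandari, Herzog and Hibi]
Let $n\geq 0$, let $S=K[a,b,c,d,x_1,y_1,\ldots,x_n,y_n]$, and let
\[
I=(a^6,\,a^5b,\,ab^5,\,b^6,\,a^4b^4c,\,a^4b^4d)+(a^4x_iy_i^2,\;b^4x_i^2y_i : 1\leq i\leq n).
\]
For $k\geq 1$ one has
\[
\depth(S/I^k)=
\begin{cases}
0 & \text{for odd } k\leq 2n+1,\\
1 & \text{for even } k\leq 2n,\\
2 & \text{for } k>2n+1.
\end{cases}
\]
Thus the depth function of $I$ has exactly $n$ strict local maxima, at $k=2,4,\ldots,2n$.
\end{Theorem}

\begin{proof}
Put
\[
z=a^4b^4,\qquad f_i=a^4x_iy_i^2,\qquad g_i=b^4x_i^2y_i.
\]
Exchanging $a$ with $b$ and each $x_i$ with $y_i$ preserves $I$ and $z$, and exchanges $f_i$ with $g_i$. This is the symmetry referred to below.

All upper bounds will come from the following remark. If $u\notin I^k$ and $I^k:u$ contains all but at most $r$ of the variables, then $\depth(S/I^k)\leq r$. Indeed, $u$ generates a nonzero submodule of $S/I^k$ of dimension at most $r$, so $S/I^k$ has an associated prime $P$ with $\dim S/P\leq r$.

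\medskip
We begin with the upper bounds for $k\leq 2n+1$. Write $k=p+q+1$, where $p=q$ if $k$ is odd and $p=q+1$ if $k$ is even. Then $p\leq n$, and we set
\[
u=z\,f_1\cdots f_p\,g_1\cdots g_q\prod_{i=p+1}^n x_iy_i.
\]
Suppose that a product of $k$ generators of $I$ divides $u$. Neither $zc$ nor $zd$ occurs in it. So, counting with multiplicity, it has $p+1$ factors from the first or $q+1$ factors from the second of the lists
\[
a^6,\ a^5b,\ f_1,\ldots,f_n\qquad\text{and}\qquad b^6,\ ab^5,\ g_1,\ldots,g_n.
\]
In the first case these $p+1$ factors are all of the form $f_i$, because $\deg_a u=4(p+1)$. But $y_i^2$ divides $f_i$, while $\deg_{y_i}u\leq 3$ for $i\leq p$ and $\deg_{y_i}u=1$ for $i>p$. Hence there is room for only $p$ such factors. The second case is excluded in the same way, with $b,g_i,x_i,q$ in place of $a,f_i,y_i,p$. Therefore $u\notin I^k$.

On the other hand, $cz,dz\in I$, and
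\begin{equation}\label{kill}
a\cdot z=b^3(a^5b)\in I,\quad\;
x_i\cdot zf_i=a^2y_i(a^6)g_i\in I^2,\quad\;
x_i\cdot zx_iy_i=a^4g_i\in I.
\end{equation}
By these relations and the symmetric ones, $I^k:u$ contains $a,b,c,d$, the $x_i$ with $i\leq p$, the $y_i$ with $i\leq q$, and both $x_i$ and $y_i$ for $i>p$. For odd $k$ these are all the variables, so $\depth(S/I^k)=0$. For even $k$ only $y_p$ is missing, so $\depth(S/I^k)\leq 1$.

\medskip
For the lower bounds we use the ideal $J=I+(z)$, with generators $a^6$, $a^5b$, $ab^5$, $b^6$, $z$ and the $f_i,g_i$. They do not involve $c$ or $d$, so $c,d$ is a regular sequence on $S/J^k$. We claim:

\medskip
\noindent
$(*)$ Every monomial $m\in J^k\setminus I^k$ is divisible by a product $zv_1\cdots v_{k-1}$, where the $v_j$ are distinct elements of $\{f_1,g_1,\ldots,f_n,g_n\}$.

\medskip
Among the products of $k$ generators of $J$ which divide $m$, choose one with the fewest factors $z$. It has such a factor, since $m\notin I^k$. It cannot contain as a subproduct the left side of any of the identities
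\begin{align*}
z\cdot z&=a^2b^2(a^6)(b^6), & z\cdot a^6&=b^2(a^5b)(a^5b),\\
z\cdot a^5b&=a^2(a^6)(ab^5), & z\cdot f_i\cdot f_i&=y_i^3(a^6)(a^6)(g_i),
\end{align*}
or of the symmetric ones: substituting the generators in parentheses would keep the number of factors and lower the number of factors $z$. This proves $(*)$.

\medskip
Now let $k$ be even, and suppose that $\depth(S/I^k)=0$. Then some monomial $m\notin I^k$ is multiplied into $I^k$ by every variable. From $cm\in I^k\subseteq J^k$ we get $m\in J^k$, so $m=m'zv_1\cdots v_{k-1}$ with a monomial $m'$ and with $v_j$ as in $(*)$. Since $k-1$ is odd, there is an $i$ for which exactly one of $f_i,g_i$ is among the $v_j$. By symmetry we may assume that it is $f_i$. As $m\notin I^k$, the middle relation in \eqref{kill} shows that $x_i$ does not divide $m'$. Hence $\deg_{x_i}m=1$ and $\deg_{y_i}m\geq 2$.

Let $v$ be a product of $k$ generators of $I$ which divides $y_im$. The inequality $\deg_{y_i}\leq 2\deg_{x_i}$ holds for each generator of $I$, and therefore
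\[
\deg_{y_i}v\leq 2\deg_{x_i}v\leq 2\leq\deg_{y_i}m.
\]
So $v$ already divides $m$, a contradiction. Thus $\depth(S/I^k)=1$ for even $k\leq 2n$.

\medskip
It remains to treat $k>2n+1$. In this range there are no $k-1$ distinct elements $v_j$ as in $(*)$. Hence $I^k=J^k$, and $\depth(S/I^k)\geq 2$. For the opposite inequality take
\[
w=a^5b^{6k-6}x_1y_1\cdots x_ny_n.
\]
Any generator of $I$ dividing $w$ is one of $a^6,a^5b,ab^5,b^6$, and $w$ has total degree $6k-1$ in $a,b$. So $w\notin I^k$. The monomials $aw$, $bw$, $x_iw$, $y_iw$ are divisible by
\[
(a^6)(b^6)^{k-1},\qquad (a^5b)(b^6)^{k-1},\qquad (a^5b)(b^6)^{k-2}g_i,\qquad (b^6)^{k-1}f_i,
\]
respectively. Thus $I^k:w$ contains all variables other than $c$ and $d$, and $\depth(S/I^k)\leq 2$.
\end{proof}

\end{document}
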